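\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sing}{2^{O(k)}n^{O(1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Single-exponential algorithms parameterized by clique-width]
{Single-Exponential Algorithms for Independence and Domination Parameterized by Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textsc{Independent Set} and \textsc{Dominating Set} take time $\sing$ on graphs of clique-width $k$, provided that a $k$-expression is supplied. With only the graph as input, Oum, S\ae{}ther and Vatshelle [\emph{Theoret. Comput. Sci.}, 2014] achieved $2^{O(k\log k)}n^{O(1)}$ and asked whether the logarithm can be removed. We remove it with a randomized algorithm. More generally, we evaluate the multivariate independence polynomial in time $\sing$. This counts the solutions of every locally checkable partitioning problem whose constraints distinguish only between having and not having a neighbour in a part. The dependence on $k$ is optimal under the randomized Exponential Time Hypothesis. Our main tool is a procedure that compresses a dynamic programming table into a small arithmetic circuit. It uses the existence of a $k$-expression, but never finds one.
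\end{abstract}

\maketitle

\section{Introduction}

Algorithms parameterized by a width measure usually work in two stages: they find a decomposition, and then they run dynamic programming on it. For treewidth, both stages can often be done in single-exponential time. For clique-width, this is known only for the second stage.

A \emph{$k$-expression} builds a graph whose vertices carry labels from $\{1,\dots,k\}$. It starts from single vertices and may take disjoint unions, join two labels completely, and rename a label. The least possible $k$ is the \emph{clique-width} \cite{CO}. With a $k$-expression at hand, \textsc{Independent Set} takes time $2^kn^{O(1)}$ \cite{Gurski} and \textsc{Dominating Set} takes time $4^kn^{O(1)}$ \cite{BLRV}. However, the expressions obtained through rank-width may use exponentially many labels \cite{OS}, and approximating clique-width within any constant factor is \textsf{NP}-hard \cite{Bonnet}.

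Bui-Xuan, Telle and Vatshelle \cite{BTV} avoided expressions by working on a rank decomposition. They solved all locally checkable vertex subset and partitioning problems (LC-VSP) in time $2^{O(k^2)}n^{O(1)}$. In terms of rank-width this is optimal under the Exponential Time Hypothesis (ETH), both for \textsc{Independent Set} \cite{BKN} and for \textsc{Dominating Set} \cite{LM}. Oum, S\ae{}ther and Vatshelle \cite{OSV} took ranks over $\Q$ and reached $2^{O(k\log k)}n^{O(1)}$, and Bergougnoux and Kant\'e \cite{BK} extended this to connectivity problems. We know of no better published bound. The open problem of \cite{OSV} asks whether \textsc{Independent Set} or \textsc{Dominating Set} can be solved in time $\sing$ from the graph alone.

We answer this positively for both problems. Given only a graph of clique-width $k$, our randomized algorithms do the following in time $\sing$.
\begin{itemize}
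\item They evaluate the multivariate independence polynomial exactly (Theorem~\ref{thm:main}).
\item They count the solutions of each size for every LC-VSP problem $\pi$ with $d(\pi)\le1$ (Corollary~\ref{cor:lcvsp}). This includes \textsc{Independent Set}, \textsc{Dominating Set}, independent and total domination, and $H$-colouring and $H$-role assignment for fixed $H$.
\item They solve \textsc{Connected Dominating Set}.
\end{itemize}
Since $k\le n$, time $2^{o(k)}n^{O(1)}$ for \textsc{Independent Set} or \textsc{Dominating Set} would refute the randomized ETH \cite{IPZ}. We do not cover LC-VSP problems with $d(\pi)\ge2$.

We keep the decomposition of \cite{OSV}, whose tables can have $2^{\Theta(k\log k)}$ entries, and store each table as an arithmetic circuit. An optimal expression cuts every table along a tree of its own, and the table has rank $\sing$ across those cuts. So a small circuit exists, and the task is to find it. A table depends only on the edges across a few cuts of our decomposition, and these edges form a graph of rank $O(k)$. In such a graph we can list approximations to the unknown cuts. They are accurate for the table entries that are typical for a chosen distribution, and a few reweightings of the distribution reach all entries.

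Several ingredients are borrowed. Building a circuit from low-rank cuts is standard for multiplicity automata \cite{BBBKV} and hierarchical tensors \cite{Gras}. The reweighting is a multiplicative weights argument \cite{AHK}. Giving different parts of a table different decompositions is in the spirit of Marx \cite{Marx} and of the container method \cite{BMS,ST}. Other debts are noted where they arise.

Section~\ref{sec:frame} fixes notation. Section~\ref{sec:approx} approximates the unknown cuts, and Section~\ref{sec:compress} uses the approximations to compress circuits. Section~\ref{sec:dp} gives the algorithms, and Section~\ref{sec:concl} lists open problems.

\section{Framework}\label{sec:frame}

We write $\co B$ for the complement of a vertex set $B$, and $[\,\cdot\,]$ for the indicator of a statement.

\subsection{Layouts and Branch Decompositions}
Two vertices of $B$ are in the same \emph{class} of $B$ if they have the same neighbours in $\co B$. A \emph{layout} of a graph is a rooted binary tree whose leaves are the vertices. We identify a node with the set of leaves below it. The \emph{width} of the layout is the largest number of classes of a node; this is the module-width of \cite{Rao}. The disjoint unions of a $k$-expression form a layout of width at most $k$, because vertices with equal labels acquire the same neighbours later.

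The \emph{$\Q$-cut-rank} of $W$ is the rank over $\Q$ of the adjacency matrix between $W$ and $\co W$. It is at most the number of classes of $W$. A graph with a layout of width $k$ therefore has $\Q$-rank-width at most $k$, and the known approximation algorithm takes the following form after rooting its output.

\begin{theorem}[Oum and Seymour \cite{OS}; see {\cite[Theorem 3.1]{OSV}}]\label{thm:os}
Given $k$ and a graph that has a layout of width at most $k$, one can find in time $2^{3k}n^{O(1)}$ a rooted binary tree with the vertices as leaves, all of whose nodes have $\Q$-cut-rank at most $3k+1$.
\end{theorem}

We call this tree the \emph{branch decomposition}. Layouts appear only in the analysis.

\subsection{Multisets and Circuits}
For a multiset $T$ with multiplicities $T_v$, put $|T|=\sum T_v$, $y^T=\prod y_v^{T_v}$ and $T!=\prod T_v!$. For a vertex weight $u$, put $u(T)=\sum T_vu(v)$. Let $r$ be a large integer and $p>2^{r^2}$ a prime. Let $f$ map the multisets on a set $\Sigma$ to $\F_p$, with $f(T)=0$ for $|T|>r$. Its \emph{polynomial} is
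\[
P_f=\sum_T f(T)\,y^T/T!.
\]
For a set $A$, let $M_f(A)$ be the matrix with entries $f(T+T')$, where $T$ ranges over the multisets on $\Sigma\cap A$ and $T'$ over those on $\Sigma\setminus A$. Its rank is $\rk_f(A)$. Each row or column is a function on multisets, and so has a polynomial of its own.

We represent polynomials by circuits with addition and multiplication gates, and use three standard facts.
\begin{itemize}
\item[(C1)] The polynomial of $T\mapsto f(T+v)$ is $\partial P_f/\partial y_v$. Differentiation enlarges a circuit by a constant factor. So with overhead $2^{O(r)}$ we obtain any value of $f$, or the polynomial of any row or column of $M_f(A)$.
\item[(C2)] Let $u_1,\dots,u_m$ be nonnegative integer weights that are at most $b<p$ on all multisets in the support of $f$. We can multiply $f(T)$ by any given function of $u_1(T),\dots,u_m(T)$, with overhead polynomial in $(b+1)^m$. To do so, substitute $y_v\prod_j\xi_j^{u_j(v)}$ for $y_v$ and interpolate.
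\item[(C3)] A nonzero polynomial of degree $D$ vanishes at a random point with probability at most $D/p$ \cite{Schwartz}. So we can test circuits for zero with negligible error.
\end{itemize}
We suppress factors polynomial in $\log p$.

\begin{lemma}\label{lem:cross}
Given $A$, $m$ and a circuit of size $s$ for $P_f$, we can find a nonsingular submatrix of $M_f(A)$ of order $\min\{m,\rk_f(A)\}$ in randomized time $(2^rms)^{O(1)}$.
\end{lemma}

\begin{proof}
Suppose we have a nonsingular submatrix $M_0$, initially empty. Let $\mathbf c$ and $\mathbf r$ be the vectors of polynomials of the corresponding columns and rows of $M_f(A)$. Up to factorials, the coefficients of $P_f-\mathbf c^{\mathsf T}M_0^{-1}\mathbf r$ are the entries of the Schur complement of $M_0$. If this polynomial is zero, the rank has been reached. Otherwise, differentiate it repeatedly, keeping it nonzero, until it is constant. The chosen variables give a nonzero entry, whose row and column extend $M_0$.
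\end{proof}

\subsection{Locally Checkable Problems}
An LC-VSP problem $\pi$ \cite{TP,BTV} asks for a partition $(V_1,\dots,V_q)$ of the vertices such that $|N(v)\cap V_j|\in D[i,j]$ for all $i,j$ and all $v\in V_i$. Here $q$ and the finite or co-finite sets $D[i,j]$ are fixed, and the size of a part may be optimized. We have $d(\pi)\le1$ if each $D[i,j]$ contains either all positive integers or none. In that case the constraint at $v$ depends only on the part containing $v$ and on the set of parts that meet $N(v)$.

\section{Approximate Layouts of a Graph of Low Rank}\label{sec:approx}

In this section and the next, $r$ exceeds a sufficiently large absolute constant, $\ell=\lceil\log_2r\rceil$, and $L=\ell^5$. We are given a graph $H$ on a set $V$ of at most $2^r$ vertices, whose adjacency matrix has rank at most $r$ over $\Q$. The vertices are coloured arbitrarily with at most four colours. We assume that $H$ has a layout of width at most $r$ and fix one; the algorithm does not know it. The letter $B$ always denotes one of its nodes. \emph{With high probability} means with error at most $2^{-cr}$, for any desired constant $c$.

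Let $a_v\in\{0,1\}^V$ be the adjacency vector of $v$, and let $\spn X$ be the span of $\{a_v:v\in X\}$. For a multiset $T$ put $n_T=\sum_vT_va_v$. The \emph{profile} of $T$ consists of the vector $\min\{2,n_T\}$ and the number of elements of each colour. The profiles of $T$ and $T'$ determine that of $T+T'$. We only count profiles of multisets of size at most $r$, so the colours contribute a factor $r^{O(1)}$, which we ignore. Such a multiset can be distributed among $r$ classes in at most $4^r$ ways.

\subsection{Clusters}
The reweighting in Section~\ref{sec:compress} is too slow if it must distinguish $2^r$ vertices. We first group them into at most $2^L$ clusters.

\begin{lemma}\label{lem:few}
Given a nonempty $X\subseteq V$, we can find in polynomial time a set $X'\subseteq X$ with $|X'|\ge|X|/(6r^2)$ for which there are at most $6r^2$ sets $N(z)\cap X'$.
\end{lemma}

\begin{proof}
Start with the $X\times V$ adjacency matrix, and pick one vertex for each distinct row and one for each distinct column. If there are more than $2r$ picks, some node $B$ contains between $2r+1$ and $4r$ of them. Two picks of the same kind then lie in one class of $B$. So two distinct rows differ in at most $4r$ distinct columns, or vice versa. Find such a pair by exhaustive search, and delete all lines in which they differ. This lowers the rank. Repeat until there are at most $2r$ picks, and then delete all remaining rows.

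Group together the rows that were deleted in the same step and were equal at that time. There are at most $4r^2+2r$ groups. On each group, the columns deleted earlier show at most $4r^2$ patterns and the others are constant. Take the largest group.
\end{proof}

A \emph{slice} of $X$ is a subset of size at least $|X|/(3r)^\ell$ that is obtained by prescribing adjacency or non-adjacency to at most $\ell$ vertices. A subset of $X$ is \emph{large} if it contains at least a sixth of some slice. For a subspace $J$, let $\dim_JY$ be the dimension of the affine hull of $\{a_v:v\in Y\}$ modulo $J$.

\begin{lemma}\label{lem:clusters}
In time $2^{O(r)}$ we can find sets $X_1,\dots,X_m\subseteq V$ such that the following hold with high probability. Here $J_i$ is spanned by the differences $a_v-a_{v'}$ with $v,v'$ in the same set $X_j$, $j\le i$.
\begin{itemize}
\item[(a)] The vectors $a_v$ lie in at most $2^L$ cosets of $J_m$.
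\item[(b)] We have $m=O(r/\ell^4)$, and each $X_i$ has $2^{O(\ell^2)}$ slices, which we can list.
\item[(c)] Every large $Y\subseteq X_i$ has $\dim_{J_{i-1}}Y\ge(1-1/\ell)\dim_{J_{i-1}}X_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that more than $2^L$ cosets of $J_{i-1}$ are occupied. Take one vertex from each, and apply Lemma~\ref{lem:few} to get a set $X$. Every subset of $X$ has $2^{O(\ell^2)}$ slices.

Suppose that (c) fails for $X$ because of a set $Y$ containing a sixth of a slice $S$. Draw random elements of $S$ one by one. As long as all draws are in $Y$ and their affine hull modulo $J_{i-1}$ contains less than a twelfth of $S$, the next draw is in $Y$ and outside the hull with probability at least $1/12$. So with probability at least $12^{-r-1}$, some prefix of the draws has a hull of dimension less than $(1-1/\ell)\dim_{J_{i-1}}X$ containing a twelfth of $S$. We make $2^{O(r)}$ attempts on each slice. On success we replace $X$ by the elements in the hull and start again. Otherwise we put $X_i=X$.

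A replacement divides $|X|$ by $2^{O(\ell^2)}$. After $\ell^2$ replacements the dimension would be zero, although at least $2^{L-O(\ell^4)}$ distinct cosets would remain. So the process stops earlier, with $|X_i|\ge2^{L/2}$. In particular $J_i\ne J_{i-1}$, and $m\le r$.

The sums $a_{v_1}+\dots+a_{v_m}$ with $v_i\in X_i$ are distinct: the sum determines $v_m$ when read modulo $J_{m-1}$, then $v_{m-1}$, and so on. They lie in a space of dimension at most $r$ and have entries in $\{0,\dots,r\}$. Hence $2^{mL/2}\le(r+1)^r$, which gives (b).
\end{proof}

Fix such sets and put $J=J_m$. A \emph{cluster} consists of the vertices whose vectors lie in one coset of $J$. We fix a \emph{representative} vertex in each cluster.

\begin{lemma}\label{lem:halve}
For all $B$ and $i$, either a class of $B$ contains a large subset of $X_i$, or $\co B$ contains at least a third of some slice of $X_i$.
\end{lemma}

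\begin{proof}
Start with $S=X_i$. While neither $\co B$ nor any class of $B$ contains a third of $S$, two classes each contain at least $|S|/(3r)$ elements of $S$. Split $S$ by adjacency to a vertex of $\co B$ that distinguishes them. No class is split, so we can keep a side that meets at most half as many classes as $S$. This stops within $\ell$ steps, at a slice.
\end{proof}

\subsection{Closed Subspaces}
For a subspace $F\subseteq\spn V$ put
\[
A(F)=\{v: a_v\notin F\}.
\]
Call $v$ and $v'$ \emph{$F$-twins} if every vector in $F$ has equal entries at $v$ and $v'$. We will approximate $B$ by $A(F)$ for some $F\subseteq\spn{\co B}$. For such an $F$, vertices in one class of $B$ are $F$-twins.

Say that $F$ is \emph{$B$-closed} if every $v\in A(F)$ has an $F$-twin in $B$ and satisfies $a_v\in\spn B$. The space $\spn{\co B}$ is $B$-closed, and so is any intersection of $B$-closed spaces. Thus each $F\subseteq\spn{\co B}$ lies in a least $B$-closed space $\cl_B(F)\subseteq\spn{\co B}$. If $F\subseteq\spn{\co B}$ is $B$-closed, then $A(F)$ meets at most $r$ classes of $F$-twins. If $B'\subseteq B$, then every $B'$-closed space is $B$-closed. Codimensions are taken in $\spn V$.

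The branching in the next proof resembles the one used by Korhonen and Oum \cite{KO} to cover a polymatroid by flats.

\begin{lemma}\label{lem:closure}
Given $F$ of codimension $\kappa$, we can list at most $\sum_{j\le\kappa}\binom{3r}{j}$ subspaces that include $\cl_B(F)$ for every $B$ with $F\subseteq\spn{\co B}$. Each takes polynomial time.
\end{lemma}

\begin{proof}
Let $F^*=\cl_B(F)$ and start with $Y=\emptyset$. Take the first $v\in A(F)$ that has no $F$-twin in $Y$ or has $a_v\notin\spn Y$, and guess whether $a_v\in F^*$. If so, add $a_v$ to $F$. If not, add $v$ to $Y$. Repeat while there is such a vertex.

On the correct branch there are at most $\kappa$ positive answers. A negative answer enlarges $\spn Y$ or meets a new class of $F^*$-twins in $A(F^*)$, so there are at most $2r$ of them. At the end $F\subseteq F^*$, and $F$ is $B$-closed because $Y\subseteq A(F^*)$. Hence $F=F^*$.
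\end{proof}

Now let $\lambda$ be a probability distribution on the representatives, and put
\[
d_B(z,z')=r\cdot\Pr_{x\sim\lambda}\bigl(x\notin B\text{ and }a_x(z)\ne a_x(z')\bigr).
\]
This is a pseudometric that vanishes inside each class of $B$. Let $F\subseteq\spn{\co B}$ be $B$-closed. For $z\in A(F)$, let $\delta(z)$ be the least distance from $z$ to an $F$-twin in $B$. Write $\Q^B$ for the vectors that vanish outside $B$. We say that $F$ \emph{approximates} $B$ if in addition:
\begin{itemize}
\item[(A1)] $J$ has dimension at most $r/\ell$ modulo $F+\Q^B$;
\item[(A2)] for each integer $i\ge0$, the vectors $a_z$ with $\delta(z)>2^i$ span a space of dimension at most $2^{-i/4}r$ modulo $F$.
\end{itemize}

A \emph{weight} is a function $u\colon V\to[0,L]$ that is constant on clusters. Its \emph{mean} is its expectation under $\lambda$. A multiset $T$ is \emph{light} for $u$ if $|T|\le r$ and $u(T)\le512r$.

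\begin{lemma}\label{lem:light}
If $F$ approximates $B$, then there is a weight of mean at most $15$ for which the light multisets on $A(F)\setminus B$ have $2^{O(r)}$ profiles.
\end{lemma}

\begin{proof}
Partition $A(F)\setminus B$ into $E_0$, where $\delta\le1$, and the sets $E_i$, $i\ge1$, where $2^{i-1}<\delta\le2^i$. By (A2), $\spn{E_i}$ has dimension at most $r_i=2^{(1-i)/4}r$ modulo $F$. Note that
\begin{equation}\label{eq:sum}
\textstyle\sum_i r_i\le7.5\,r\qquad\text{and}\qquad\sum_i(i+1)r_i=O(r).
\end{equation}
Divide $E_i$ into at most $r$ groups, according to the class of a nearest $F$-twin in $B$. Two members of a group are $F$-twins at distance at most $2^{i+1}$. Choose at most $r_i$ such pairs $(z,z')$ whose differences $a_z-a_{z'}$ span, modulo $F$, all differences within the groups of $E_i$. Let $\pi_i$ map a vector $a$ to the list of numbers $a(z)-a(z')$ for the chosen pairs, and let $\pi=(\pi_i)_i$.

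Give the cluster with representative $x$ the weight $0$ if $x\in B$, and otherwise the weight
\[
\min\Bigl\{L,\ \sum_i2^{-i}\|\pi_i(a_x)\|_1\Bigr\}.
\]
Each pair contributes at most $2/r$ to the mean, so the mean is at most $15$. Let $T$ be a light multiset on $A(F)\setminus B$.

We first show that $\pi(n_T)$ has $2^{O(r)}$ possible values. Replace each element of $T$ by its representative to get $T'$, and split $T'$ into three parts.
\begin{itemize}
\item The elements in $B$ act on the pairs only through their classes. This gives at most $4^r$ possibilities.
\item There are at most $512r/L$ elements of weight $L$, each with at most $2^L$ choices.
\item The other elements contribute to $\pi_i$ an integer vector of dimension at most $r_i$ and $1$-norm at most $2^{i+9}r$. There are at most $(2e(1+2^{i+9}r/r_i))^{r_i}=2^{O((i+1)r_i)}$ such vectors.
\end{itemize}
By \eqref{eq:sum}, $\pi(n_{T'})$ has $2^{O(r)}$ values. The map $\pi$ vanishes on $F+\Q^B$, so (A1) gives $\dim\pi(J)\le r/\ell$. Now $\pi(n_T)$ lies in $\pi(n_{T'})+\pi(J)$ and has integer entries in $[-r,r]$. This leaves at most $(2r+1)^{r/\ell}=2^{O(r)}$ choices.

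Next, $n_T(z)=\sum_vT_va_z(v)$ is a linear function of $a_z$. Its restriction to $F$ depends only on how $T$ is distributed among at most $r$ classes of $F$-twins. Fix this restriction and $\pi(n_T)$. We then know $n_T$ outside $A(F)$, and all differences of $n_T$ within groups. On $B$, the vector $n_T$ is constant on classes, so its truncation has at most $3^r$ values there.

It remains to find $\min\{2,n_T\}$ at one minimizer of $n_T$ in each group; the minimizers are known. For each $i$, consider the chosen minimizers in $E_i$ with $n_T\le1$. Specify a basis of them modulo $F$, together with its values. This determines $n_T$ at each chosen minimizer in the span of that basis and $F$, and all others have $n_T\ge2$. There are at most $\sum_{j\le r_i}\binom{2r}{j}=2^{O((i+1)r_i)}$ choices, and \eqref{eq:sum} finishes the proof.
\end{proof}

\subsection{Listing Approximations}
We reach (A2) by adding vectors of vertices in $\co B$ to $F$. The next lemma shows that when the useful vertices are unlikely under $\lambda$, few of them are needed.

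\begin{lemma}\label{lem:seeds}
Let $F\subseteq\spn{\co B}$ be $B$-closed and violate \textup{(A2)} for $w=2^i$. There is a procedure that repeatedly names a set $Y\subseteq A(F)\setminus B$ of representatives, receives an arbitrary $x\in Y$, and adds $a_x$ to $F$. At the end it replaces $F$ by $\cl_B(F)$. The dimension of $F$ grows by more than $r/(2w^{1/4})$, and the named sets satisfy
\[
\sum\log_2\frac1{\lambda(Y)}=O(r/w^{3/8}).
\]
\end{lemma}

\begin{proof}
Choose a set $Z$ of more than $r/w^{1/4}$ vertices with $\delta>w$, whose vectors are independent modulo $F$. Let $C$ contain one vertex from each class of $B$. As $F$ grows, call $z\in Z$ \emph{alive} while it has an $F$-twin in $C$. We stop when fewer than half are alive. The closure contains the vectors of all the others, which gives the growth in dimension.

For a representative $x$, let $m(x)$ be the sum, over alive $z$, of the fraction of the $F$-twins $c\in C$ of $z$ that have $a_x(c)\ne a_x(z)$. If $x\in B$, put $m(x)=0$ instead. Each such twin is at distance more than $w$ from $z$. So before we stop, $m$ has expectation at least $|Z|w/(2r)\ge2M$, where $M=w^{3/4}/4$. Hence for some $j\ge0$ the set $Y=\{x:m(x)\ge2^jM\}$ has $\lambda(Y)\ge4^{-j-1}$. We name this set. Its elements separate $F$-twins, so they lie in $A(F)$.

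Use the potential
\[
\Psi=\sum\bigl(\sqrt{st}+s-\sqrt s\bigr),
\]
summed over the classes of $F$-twins, where a class has $s$ elements of $Z$ and $t$ elements of $C$. We have $0\le\Psi\le2r$, and splitting a class never increases $\Psi$. We claim that adding $a_x$ lowers $\Psi$ by at least $\sqrt{m(x)}/9$.

Suppose that $x$ separates $\alpha s$ elements of $Z$ and $\beta t$ elements of $C$ from the rest of a class with $s,t\ge1$, where $\alpha\le1/2$. The class contributes some $\mu\le s(\alpha+\beta)$ to $m(x)$, and its potential falls by at least
\[
\tfrac12\sqrt{\alpha s}+\tfrac12\sqrt{st}\,\bigl(\sqrt\alpha-\sqrt\beta\bigr)^2.
\]
If $\beta\le4\alpha$, the first term is at least $\frac12\sqrt{\mu/5}$. Otherwise $\beta t\ge1$, and the second term is at least $\beta\sqrt{st}/8\ge\sqrt{\beta s}/8\ge\sqrt\mu/9$. Summing over the classes proves the claim.

A step thus costs at most $2j+2$ and lowers $\Psi$ by at least $2^{j/2}\sqrt M/9$. The total cost is $O(r/\sqrt M)$.
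\end{proof}

\begin{lemma}\label{lem:list}
Given $\lambda$, we can compute in time $2^{O(r)}$ a list of subspaces with the following property. With high probability it contains spaces $F_B$ approximating the nodes $B$ such that, for the children $B',B''$ of any $B$, the sets $A(F_{B'})$ and $A(F_{B''})$ are disjoint subsets of $A(F_B)$.
\end{lemma}

\begin{proof}
We define the spaces from the root down, using the layout, and then show that each has a description of $O(r)$ bits that can be decoded without the layout.

A \emph{source} is either $\lambda$ or the uniform distribution on a slice of some $X_i$. For each source and each $j\le r$, draw an independent infinite sequence of samples. The construction repeatedly asks for a \emph{seed} from a set $Y\subseteq A(F)\setminus B$ under some source, and adds its vector to $F$. For the $j$th request on a path from the root, we take the first element of $Y$ in the $j$th sequence of that source. Each seed enlarges $F$, so $j\le r$.

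\emph{Processing a node.} The node $B$ inherits a space $F\subseteq\spn{\co B}$, which is $0$ at the root. Consider each $i$ for which $X_i\setminus A(F)$ is not large and no class of $B$ contains a large subset of $X_i$. Take the slice $S$ from Lemma~\ref{lem:halve}. Request seeds from $(S\cap A(F))\setminus B$, with source $S$, as long as this set has at least $|S|/6$ elements. Then $X_i\setminus A(F)$ is large, and it remains so at all descendants. So each $i$ is used at most once on a path.

Now every $X_i$ has a large subset whose differences lie in $F+\Q^B$. By Lemma~\ref{lem:clusters}(c), $J_i$ has dimension at most $(\dim J_i-\dim J_{i-1})/\ell$ modulo $J_{i-1}+F+\Q^B$. Summing over $i$ gives (A1). Replace $F$ by $\cl_B(F)$, and apply Lemma~\ref{lem:seeds} with source $\lambda$ until (A2) holds. The result is $F_B$.

\emph{Passing to the children.} Let $F_B$ have codimension $\kappa$, and take the lexicographically first $\kappa$ vertices that form a basis modulo $F_B$. Name the children so that at least half of these vertices are outside $B''$. The child $B'$ inherits $F_B$.

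For $B''$, start with $K'=K''=F_B$. While some $a_v$ is in neither space, take the first one. Add it to $K''$ if $a_v\in\spn{B'}$, and to $K'$ otherwise. The child $B''$ inherits the span of $K''$ and the basis vertices outside $B''$. This space lies in $\spn{\co{B''}}$, has codimension at most $\kappa/2$, and is described by $3\kappa$ bits given $F_B$. Since $F_{B'}$ is $B'$-closed, it contains $K'$. So every $a_v$ lies in $F_{B'}$ or in $F_{B''}$, as required.

\emph{Describing the seeds.} Fix $B$ and consider the path from the root to $B$. Let $\beta_j$ be the probability of the $j$th requested set under its source. Requests to slices have $\beta_j\ge1/6$. For each $w$, Lemma~\ref{lem:seeds} is applied at most $2w^{1/4}$ times. Hence
\[
\sum_j\log_2(1/\beta_j)\le r\log_26+\sum_{w=1,2,4,\dots}O(r/w^{1/8})=O(r).
\]
Let $I_j$ be the position of the $j$th seed in its sequence. Given the earlier seeds, $I_j$ has expectation $1/\beta_j$, so $\prod_j\beta_jI_j$ has expectation $1$. By Markov's inequality and a union bound over the nodes, with high probability $\prod_jI_j=2^{O(r)}$ on every path. The positions then take $O(r)$ bits in total, and only $2^{O(r)}$ terms of each sequence are needed. Seeds from one slice are consecutive, so naming the sources takes $O(r+m\ell^2)=O(r)$ bits.

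\emph{Describing $F_B$.} Cut the path at each step to a child of type $B''$. Segment number $j=0,1,\dots$ starts from a space $F$ of codimension at most $2^{-j}r$. If $\tilde B$ is its last node and $Q$ is its set of seeds, then $F_{\tilde B}=\cl_{\tilde B}(F+\spn Q)$, because a $\tilde B$-closed space is closed for all ancestors of $\tilde B$. The number $|Q|$, the choice in Lemma~\ref{lem:closure}, and the step to the next segment take $O((j+1)2^{-j}r)$ bits. Nothing is needed once the codimension is zero. The total is $O(r)$, and the algorithm decodes all descriptions of this length.
\end{proof}

A \emph{skeleton} is a rooted tree with at most $4\ell$ nodes, each labelled by a subset of $V$. The root is $V$, and each node has either no children or two children that are disjoint subsets of it. The \emph{cell} of a node is the part not covered by its children.

\begin{theorem}\label{thm:skeleton}
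Given $\lambda$, we can compute in time $2^{O(r)}$ a list of subsets of $V$ that, with high probability, contains the nodes of a skeleton with the following property. For each of its nodes $A$ there are a layout node $B$ and a weight of mean at most $15$ for which the light multisets on $A\setminus B$, on $B\setminus A$, and on the cell of $A$ have $2^{O(r)}$ profiles.
\end{theorem}

\begin{proof}
List $V$ and the sets $A(F)$ from Lemma~\ref{lem:list}. Let $\kappa(B)$ be the codimension of $\spn{\co B}$, and let $h(B)=\lfloor\ell\kappa(B)/r\rfloor\le\ell$. For the children $B',B''$ of $B$, the spaces $\spn{\co{B'}}$ and $\spn{\co{B''}}$ contain $\spn{\co B}$ and together span $\spn V$. Thus $\kappa(B')+\kappa(B'')\le\kappa(B)$, and the same holds for $h$. Leaves have $h=0$.

Select the root. For each selected $B$ with $h(B)\ge1$, let $B^\circ\subseteq B$ be a lowest node with the same value of $h$, and select both children of $B^\circ$. If $h(B)=0$, put $B^\circ=\emptyset$. By induction on $h$, at most $2\ell-1$ selected nodes have $h\ge1$, so fewer than $4\ell$ are selected. Label the root by $V$ and every other selected $B$ by $A=A(F_B)$. This is a skeleton.

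Lemma~\ref{lem:light} provides the weight and handles $A\setminus B$. If $T$ lies on $B\setminus A$, then $n_T\in\spn{\co B}$, so $n_T$ is constant on the classes of $B$. On $\co B$ it is determined by the distribution of $T$ among these classes. This gives $2^{O(r)}$ profiles.

If $T$ lies on $B\setminus B^\circ$, then $n_T$ again has at most $4^r$ values on $\co B$. Since $\dim\spn{\co{B^\circ}}-\dim\spn{\co B}<r/\ell$, fewer than $r/\ell$ further entries determine it on $\co{B^\circ}$. On $B^\circ$ it is constant on classes. This also gives $2^{O(r)}$ profiles. Finally, the cell of $A$ is covered by $A\setminus B$, by $B\setminus B^\circ$, and by the sets $B'\setminus A'$ of its at most two children.
\end{proof}

\section{Compressing Circuits}\label{sec:compress}

Keep the graph $H$, and let $\Sigma\subseteq V$. Let $f$ be a function on the multisets on $\Sigma$ such that
\begin{itemize}
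\item $f(T)=0$ for $|T|>r$,
\item $f(T)$ depends only on the profile of $T$, and
\item $\rk_f(B)\le2^r$ for every node $B$ of the layout.
\end{itemize}
We are given a circuit of size $s$ for $P_f$. We cannot recognize the skeleton of Theorem~\ref{thm:skeleton}, but we can find one that serves equally well.

\begin{lemma}\label{lem:find}
Given $\lambda$, in time $(2^rs)^{O(1)}$ and with high probability we can find a skeleton, and for each of its nodes $A$ two integer weights $u,u'$ of mean at most $16$, such that:
\begin{itemize}
\item[(i)] the function $f(T)\,[u(T)\le64r]$ has rank $2^{O(r)}$ at $A$;
\item[(ii)] the multisets $T$ on the cell of $A$ with $|T|\le r$ and $u'(T)\le64r$ have $2^{O(r)}$ profiles.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be a node of the skeleton in Theorem~\ref{thm:skeleton}, with layout node $B$ and weight $u^*$. Restrict $M_f(A)$ to rows and columns that are light for $u^*$. Group the rows by the profile of their part in $A\setminus B$, and the columns by the profile of their part in $B\setminus A$. Within a block these parts can be replaced by fixed multisets, so the block has rank at most $\rk_f(B)$. Thus some $K=2^{O(r)}$ bounds both the rank of the restricted matrix and the number of light profiles on the cell.

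For an integer weight $u$, we test (i) by asking Lemma~\ref{lem:cross} for a nonsingular submatrix of order $N=4(64r+1)K$. If there is none, the test passes. Otherwise we call its $2N$ rows and columns \emph{witnesses}. The matrix $[u(T)+u(T')\le64r]$ has rank at most $64r+1$. So for $A$ as above, the rows and columns light for $u^*$ form a submatrix of rank at most $N/4$. Hence at least $3/8$ of the witnesses have $u^*(T)>512r$.

We test (ii) by generating the attainable pairs of profile and weight, one vertex at a time. The test fails when $2K$ profiles have appeared, and we take one witness for each. For the cell of $A$, at least half of them have $u^*(T)>512r$. In both tests, every witness has size at most $r$ and tested weight at most $64r$.

To search for a weight that passes a test, maintain a polytope of candidates, initially all weights of mean at most $15$. It has one coordinate per cluster. If it is empty, give up. Otherwise compute its point $u$ of least Euclidean norm \cite{KTK} and test $\lceil u\rceil$. On failure, add the constraint that the witnesses have average weight at least $192r$. For $A$ and its cell, $u^*$ satisfies all these constraints, so we do not give up.

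Every remaining point is at distance at least $128$ from $u$, because the witnesses have size at most $r$. By convexity, the least squared norm grows by more than $1$ in each round. It never exceeds $2^LL^2\le2^r$, which bounds the number of rounds.

Run this search for every listed set, and for every cell formed by one or three listed sets. Dynamic programming over the listed sets and the number of nodes then finds a skeleton for which all searches succeeded.
\end{proof}

\begin{theorem}\label{thm:compress}
In time $(2^rs)^{O(1)}$ and with high probability, we can compute a circuit for $P_f$ of size $2^{O(r)}$. The bound on the size does not depend on $s$.
\end{theorem}

\begin{proof}
We partition the multisets of size at most $r$ recursively. A call receives a set $\mathcal R$ of multisets and a distribution $\lambda$. Initially $\mathcal R$ contains all of them and $\lambda$ is uniform. Apply Lemma~\ref{lem:find}, and let $u_1,\dots,u_t$, with $t\le8\ell$, be the weights found. The multisets of $\mathcal R$ with $u_j(T)\le64r$ for all $j$ form a \emph{region}. For each $j$, recurse on the multisets whose first violated inequality is the $j$th, with the distribution proportional to $\lambda(x)(1+u_j(x)/L)$.

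Consider the sum of $\ln\lambda(x)$ over the representatives $x$ of the elements of $T$. It starts at $-rL$ or above, and is never positive. Since $\xi/2\le\ln(1+\xi)\le\xi$ on $[0,1]$, passing $T$ to a recursive call increases it by at least
\[
\frac{64r}{2L}-\frac{16r}{L}=\frac{16r}{L}.
\]
So no multiset reaches depth $L^2$, and we stop there. As $r$ is large, there are at most $(8\ell)^{L^2+1}\le2^r$ regions. Each is defined by at most $8\ell L^2$ weights, whose joint value has at most $(rL+1)^{8\ell L^2}\le2^r$ possibilities.

It suffices to build a small circuit for the product $g$ of $f$ and the indicator of one region. By (C2) we have a circuit of size $(2^rs)^{O(1)}$ for $P_g$. Grouping rows and columns by their joint weights shows, with (i), that $\rk_g(A)=2^{O(r)}$ at each node $A$ of the region's skeleton. Use Lemma~\ref{lem:cross} to find a maximal nonsingular submatrix of $M_g(A)$, with rows $T_i^A$. Write each row $T$ as the combination of these rows with coefficients $\alpha_i(T)$, and put
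\[
Q_i^A=\sum_T\alpha_i(T)\,y^T/T!.
\]
Each $Q_i^A$ is a known linear combination of the polynomials of the chosen columns.

Consider the multisets on $\Sigma$ that satisfy the restrictions in (ii) for the cell of $A$. Classify them by profile and joint weight. There are $2^{O(r)}$ types $\sigma$. For each, fix an example $T_\sigma$, and let $C_\sigma$ be the sum of $y^T/T!$ over the type. Adding one vertex at a time gives a circuit of size $2^{O(r)}$ for all $C_\sigma$. The function $g$ depends on the part of a multiset in the cell only through its type, and vanishes if that part violates the restrictions. So if $A$ has children $A'$ and $A''$, the polynomial of a column $U$ of $M_g(A)$ is
\[
\sum_{i,j,\sigma}g\bigl(T_i^{A'}+T_j^{A''}+T_\sigma+U\bigr)\,Q_i^{A'}Q_j^{A''}C_\sigma .
\]
At a leaf it is $\sum_\sigma g(T_\sigma+U)C_\sigma$. The coefficients are field elements computed by (C1). Working upwards, we spend $2^{O(r)}$ gates per node. At the root, the empty column gives $P_g$.
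\end{proof}

\section{Dynamic Programming with Circuits and its Algorithmic Consequences}\label{sec:dp}

Let $G$ be an $n$-vertex graph with a layout of width at most $k$, and put $\rho=3k+1$. Fix a branch decomposition from Theorem~\ref{thm:os}.

A \emph{register} holds a multiset $R$ on a prescribed subset of a node $W$ of the branch decomposition. Its \emph{counts} are the numbers of neighbours in $R$ of the vertices of $\co W$, with multiplicity and capped at $2$. Let $N_W(R)$ be the set of vertices of $\co W$ with a neighbour in $R$. A \emph{table} is an $\F_p$-valued function of at most four registers that depends only on their sizes and counts. It is \emph{Boolean} in $R$ if it depends on $R$ only through $N_W(R)$.

A table is \emph{narrow} if it has rank $\sing$ across each node $B$ of the layout, where rows give the contents of the registers in $B$ and columns give the rest. The polynomial of a table has separate variables for each register, and includes only the entries in which all registers have size at most $\rho$. A table is \emph{known} if we have a circuit of size $\sing$ for this polynomial. The constructions in the next four lemmas are randomized and take time polynomial in $2^k$, $n$ and the size of the given circuit.

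\begin{lemma}\label{lem:narrow}
Any circuit for a narrow table can be compressed to size $\sing$, where the constants depend only on those in the rank bound.
\end{lemma}

\begin{proof}
Let $H$ be the disjoint union, over the registers, of the bipartite graphs between $W$ and $\co W$, each with its own colour. It has at most $4n$ vertices and rank at most $8\rho$. Replacing each leaf of the layout by a tree on its copies gives a layout of width at most $8k$. The table depends only on profiles in $H$. Restricting the sizes multiplies ranks by at most $(\rho+1)^4$, and the new nodes have rank at most $(\rho+1)^4$. Apply Theorem~\ref{thm:compress}, with $r$ a sufficiently large multiple of $k+\lceil\log_2 n\rceil$.
\end{proof}

A \emph{property} of a vertex $z$ is a formula of bounded length. Its atoms say that $z$ is in an explicitly given set, or has a given count for a register. They are combined by Boolean connectives and by the phrase ``some neighbour in $G$ has the property''. A \emph{condition} is a Boolean combination of boundedly many statements that all vertices of a given set have a given property.

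\begin{lemma}\label{lem:cond}
If a table is narrow and known, then so is its product with the indicator of a condition.
\end{lemma}

\begin{proof}
Let Alice hold the contents of the registers in $B$, and Bob the rest. They evaluate the subformulas in turn, Alice on $B$ and Bob on $\co B$. For a count, Alice sends her number of elements in each class of $B$, and Bob sends each class's number of neighbours among his elements, both capped at $2$. For a neighbour quantifier they do the same with the vertices that have the inner property. This deterministic protocol uses $O(k)$ bits, so the indicator has rank $2^{O(k)}$. Rank is submultiplicative under entrywise products, so the product is narrow.

We build the circuit by recursion on the formula. An atom at a fixed vertex is handled by (C2), a negation by subtraction, and a conjunction by two successive multiplications. A statement about all vertices of a set is imposed one vertex at a time, with a compression after each. A neighbour quantifier at a fixed vertex is the negation of such a statement. Every intermediate table is the original one times boundedly many conditions, so it is narrow with uniform constants. The recursion has bounded depth, so there are $n^{O(1)}$ steps.
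\end{proof}

\begin{lemma}\label{lem:shift}
Let $f$ be a narrow, known table with at most three registers, Boolean in $R$. For every vertex $v$ allowed in $R$, the table $f(R+v)$ is narrow and known.
\end{lemma}

\begin{proof}
Narrowness is inherited. By (C1), it suffices to extend the polynomial of $f$ to $|R|=\rho+1$. Regard the elements of such an $R$ as distinguishable. Call an element \emph{redundant} if all its neighbours in $\co W$ have count $2$. Removing one redundant element does not change $f$. There is such an element, since otherwise the cut would contain an identity matrix of order $\rho+1$, as in \cite[Lemma 4.1]{OSV}.

For each allowed vertex $w$, replace $R$ by two registers and define
\[
g_w(R',R'')=\frac{(-1)^{|R'|}}{|R'|+1}\,f(R'+R'')
\]
if $|R'|+|R''|=\rho$ and every vertex of $N_W(R'+w)$ has at least two neighbours in $R'+R''+w$. Otherwise put $g_w=0$. Substituting $y'+y''$ for $y$, and then using (C2) and Lemma~\ref{lem:cond}, shows that $g_w$ is narrow and known.

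The coefficient of $y^R/R!$ in $\sum_wy_wP_{g_w}(y,y)$ is the sum of $g_w(R',R'')$ over all splittings of the elements of $R$ into $w$, $R'$ and $R''$. Each nonempty set $U$ of redundant elements occurs $|U|$ times as $R'+w$, and contributes $(-1)^{|U|-1}f(R)$ in total. These contributions add up to $f(R)$.
\end{proof}

For a multiset $R$ on $W$, let $\widehat R=\{v\in W:N_W(v)\subseteq N_W(R)\}$. Membership in $\widehat R$ is a property. Call a set $C\subseteq W$ \emph{full} if $C=\widehat C$. Each possible value of $N_W(R)$ comes from exactly one full set. The recurrence below is the prefix rule used to enumerate closure systems \cite{Ganter}.

\begin{lemma}\label{lem:sum}
Let $f$ be as in Lemma~\ref{lem:shift}, with all of $W$ allowed in $R$. Then the sum of $f(C)$ over the full sets $C$ is a narrow, known table of the other registers.
\end{lemma}

\begin{proof}
Write $W=\{v_1,\dots,v_m\}$ and $W_j=\{v_1,\dots,v_j\}$. For a multiset $R$ on $W_j$, put
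\[
\Phi_j(R)=\sum_{C\subseteq W}[C=\widehat C]\,[C\cap W_j=\widehat R\cap W_j]\,f(C).
\]
The protocol of Lemma~\ref{lem:cond} decides both brackets with $O(k)$ bits. Summing over $C\cap B$ and $C\setminus B$ only adds rows and adds columns. So all $\Phi_j$ are narrow with uniform constants. We have $\Phi_m=f$, and we want $\Phi_0(\emptyset)$.

Let $R$ lie on $W_{j-1}$. A set $C$ counted by $\Phi_{j-1}(R)$ contains the elements of $R$, and hence contains $\widehat R$. If it contains $v_j$, it also contains $\widehat{R+v_j}$. Separating the sets without $v_j$ from those with $v_j$ gives
\[
\Phi_{j-1}(R)=[v_j\notin\widehat R]\,\Phi_j(R)+\bigl[\widehat{R+v_j}\cap W_{j-1}=\widehat R\cap W_{j-1}\bigr]\,\Phi_j(R+v_j).
\]
Apply Lemmas~\ref{lem:shift} and~\ref{lem:cond} for $j=m,\dots,1$, compressing each $\Phi_{j-1}$.
\end{proof}

For vertex weights $x_v$, the \emph{independence polynomial} $I(G;x)$ is the sum of $x^S=\prod_{v\in S}x_v$ over the independent sets $S$ of $G$.

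\begin{theorem}\label{thm:main}
There is a randomized algorithm that receives only an $n$-vertex graph $G$ and integers $x_v$ of at most $b$ bits. With probability at least $2/3$ it computes $I(G;x)$ in time $2^{O(k)}(nb)^{O(1)}$, where $k$ is the least width of a layout of $G$. In particular, this holds when $k$ is the clique-width of $G$.
\end{theorem}

\begin{proof}
Choose a prime $p$ with $(nb)^{O(1)}$ bits that exceeds $2^{n(b+1)+1}$ and all numbers $2^{r^2}$ used above. It suffices to work modulo $p$. Suppose first that $k$ is given. For each node $W$ of the branch decomposition, define
\[
f_W(R)=\sum_{S\subseteq W}x^S\,[S\text{ is independent}]\,[N_W(S)=N_W(R)].
\]
Both brackets can be decided with $O(k)$ bits across any $B$, and $x^S=x^{S\cap B}x^{S\setminus B}$. So $f_W$ is narrow, with constants independent of $W$. At a leaf its polynomial is explicit. At the root, $f_W(\emptyset)=I(G;x)$.

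Let $W$ have children $W'$ and $W''$. Regard $f_{W'}(R')f_{W''}(R'')$ as a table with a third register $R$ on $W$, on which it does not depend. It is narrow and known. Multiply it by the conditions
\[
N_{W'}(R')\cap\widehat{R''}=\emptyset\qquad\text{and}\qquad N_W(R)=\bigl(N_{W'}(R')\cup N_{W''}(R'')\bigr)\setminus W.
\]
Suppose that $S'\subseteq W'$ and $S''\subseteq W''$ have the same outside neighbourhoods as $R'$ and $R''$. Then $S''$ and $\widehat{R''}$ have the same neighbours in $W'$, so the first condition says exactly that no edge joins $S'$ to $S''$. Summing over full $R'$ and full $R''$ by Lemma~\ref{lem:sum} therefore gives $f_W$. We compress it once more using its own rank bound, so circuit sizes do not grow along the tree.

There are $n^{O(1)}$ compressions. Each fails with probability at most $2^{-r}$, and we may take $r$ to be a large enough multiple of $k+\lceil\log_2n\rceil$.

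If $k$ is not given, try $k=1,2,\dots$ with the corresponding time limits. Check every compression by (C3), and abandon the run if a check fails. All other steps are exact identities that do not depend on the layout, so a completed run is correct except with negligible probability.
\end{proof}

\begin{corollary}\label{cor:lcvsp}
Fix $q$. Suppose that each vertex $v$ has a constraint on the pair $(i,\{j:N(v)\cap V_j\ne\emptyset\})$, where $v\in V_i$, and a nonnegative integer cost $w(v,i)=n^{O(1)}$ for lying in $V_i$. On graphs of clique-width $k$, the valid partitions $(V_1,\dots,V_q)$ of each total cost can be counted in randomized time $\sing$, without a given expression. In particular, this holds for every LC-VSP problem with $d(\pi)\le1$.
\end{corollary}

\begin{proof}
Expand the indicator of the constraint at $v\in V_i$ multilinearly as
\[
\sum_{I\subseteq\{1,\dots,q\}}c(v,i,I)\prod_{j\in I}[N(v)\cap V_j=\emptyset],
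\]
with integer coefficients. Let $G'$ have the vertices $(v,i,I)$. Two distinct vertices $(v,i,I)$ and $(v',i',I')$ are adjacent if $v=v'$, or if $vv'\in E(G)$ and either $i'\in I$ or $i\in I'$. Replacing each leaf of a layout of $G$ by a tree on its copies gives a layout of $G'$ of width at most $q2^qk$.

Give $(v,i,I)$ the weight $c(v,i,I)\,\xi\,\zeta^{w(v,i)}$. An independent set of size $n$ in $G'$ chooses a partition and, at each vertex, a term whose product of brackets equals $1$. So the coefficient of $\xi^n\zeta^t$ in the independence polynomial is the number of valid partitions of cost $t$. We find it by interpolation from $n^{O(1)}$ applications of Theorem~\ref{thm:main}, with the error reduced by repetition.
\end{proof}

The Cut\&Count technique \cite{CC} extends this to \textsc{Connected Dominating Set}. Count the partitions $(V_1,V_2,V_3)$ in which $V_1\cup V_2$ dominates $V_3$ and no edge joins $V_1$ to $V_2$. A dominating set with $c$ components is counted $2^c$ times, so only the connected ones survive modulo $4$. Charge each vertex of $V_1\cup V_2$ the cost $10n^2$ plus a random number from $\{1,\dots,10n\}$. By the isolation lemma \cite{MVV}, with probability at least $9/10$ there is a unique cheapest solution, if there is any. Its cost is the least one whose count is not divisible by $4$, and this reveals the minimum size.

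\section{Conclusion}\label{sec:concl}

We have shown that \textsc{Independent Set} and \textsc{Dominating Set} have randomized single-exponential algorithms parameterized by clique-width, even when no expression is given. The constants in both exponents are very large.

The result could not have come from a sharper count of neighbourhoods across a cut of low rank, because the bound of \cite{OSV} is tight up to a constant in the exponent. To see this, let $\Gamma=\mathbb Z_q^2$, and index rows by $(z,i)$ and columns by $(z',j)$, where $i,j\in\Gamma$ and $z,z'\in\{0,\dots,q\}^\Gamma$. Write uniquely $i=c+(s,0)$ and $j=c+(0,t)$ with $c\in\Gamma$ and $0\le s,t<q$, and take the entry
\[
[s\le t][z'_c>t]+[s>t][z_c>s]-[z_c>s][z'_c>t]\ \in\{0,1\}.
\]
The first term does not depend on $z$, the second does not depend on $z'$, and the third is a sum over $c$ of matrices of rank one. So the rank is at most $3q^2$. The block $(z,z)$ is zero, while the block $(z,z')$ is nonzero whenever some $z_c<z'_c$. Hence the rows have at least $(q+1)^{q^2}$ distinct unions.

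Our restriction to $d(\pi)\le1$ comes from Lemma~\ref{lem:sum}. When neighbours must be counted, an equivalence class need not have a unique largest member.

\begin{open}
Can every LC-VSP problem, for instance \textsc{Induced Matching}, be solved in time $\sing$ on graphs of clique-width $k$ without a given expression?
\end{open}

We use randomness both to test polynomial identities and to sample vertices in Section~\ref{sec:approx}.

\begin{open}
Is there a deterministic algorithm with the running time of Theorem~\ref{thm:main}?
\end{open}

\end{document}
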